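\documentclass{scrarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sing}{s}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal bounds for relaxation times\\ of non-reversible Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eberle and L\"orler showed that the product of the $L^2$-relaxation time of a Markov process and the singular value gap of its two-point motion lies between $1-e^{-1}$ and $\pi+2$. We determine both optimal constants, for every precision $\eps\in(0,1)$ in the definition of the relaxation time. The optimal upper constant is $\frac\pi2+2\log\frac1\eps$. The optimal lower constant is given by a Painlev\'e~III transcendent, the regular radial solution of the sinh-Gordon equation. For the usual choice $\eps=1/e$, the constants are approximately $0.857$ and $3.571$.

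Every value strictly between the two constants is attained by an Ornstein--Uhlenbeck process and by a Markov chain on a finite state space. We also show that the singular value gap of the two-point motion tensorises exactly.

\medskip
\noindent\textbf{Keywords:} Relaxation time; singular value gap; two-point motion; optimal constants; Painlev\'e III.\par
\noindent\textbf{MSC Subject Classification:} 60J25, 60J27, 47D07, 34M55.
\end{abstract}

\section{Introduction}

Let $(P_t)_{t\ge0}$ be the transition semigroup of a Markov process on a Polish space, with an invariant probability measure $\mu$ that is not a point mass. We view it as a strongly continuous contraction semigroup on the space $L^2_0(\mu)$ of square-integrable functions with mean zero, and denote its generator by $\calL$. The operator norm $\norm{P_t}$ always refers to this space. For $\eps\in(0,1)$, the \emph{relaxation time} at precision $\eps$ is
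\[
 t_\rel(P,\eps)\ =\ \inf\{t\ge0:\norm{P_t}\le\eps\}\,,
\]
and $t_\rel(P)=t_\rel(P,1/e)$. For a reversible process, $t_\rel(P)$ is the inverse of the spectral gap. A substitute for the spectral gap that keeps a variational form without reversibility is the \emph{singular value gap}
\[
 \sing(\calL)\ =\ \inf\bigl\{\norm{\calL f}: f\in\operatorname{Dom}(\calL)\cap L^2_0(\mu),\ \norm f=1\bigr\}\,.
\]
Chatterjee \cite{Cha} and Xu \cite{Xu} showed that it governs the convergence of time averages. It gives no upper bound for $t_\rel(P)$, as one sees from a rotation of the circle.

Eberle and L\"orler \cite{EL} found that this defect disappears for the \emph{two-point motion}, that is, for a pair of independent copies of the process, with generator $\calL^{(2)}=\calL\otimes I+I\otimes\calL$. They proved that
\begin{equation}\label{eq:EL}
 t_\rel(P)\ \ge\ \frac{1-e^{-1}}{\sing(\calL^{(2)})}\qquad\text{and}\qquad
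 t_\rel(P,\eps)\ \le\ \frac{\pi+2\log(1/\eps)}{\sing(\calL^{(2)})}\,.
\end{equation}
Their upper bound uses Wei's quantitative Gearhart--Pr\"uss theorem \cite{Wei}, whose constant is optimal by an example of Helffer, Sj\"ostrand and Viola \cite{HSV}. A different route to relaxation bounds, for lifted chains in discrete time, has since been developed by Dubail \cite{Dub}. We are not aware of an earlier improvement of \eqref{eq:EL}.\medskip

The purpose of this paper is to determine exactly what $\sing(\calL^{(2)})$ says about the relaxation time. Given $\eps\in(0,1)$, let $u$ solve the radial sinh-Gordon equation
\begin{equation}\label{eq:ode}
 u''+\frac{u'}t+\sinh u\cosh u\ =\ 0\,,\qquad \tanh\frac{u(0)}2=\sqrt\eps\,,\qquad u'(0)=0\,,
\end{equation}
which is a form of the third Painlev\'e equation, and define $\ell(\eps)$ by
\begin{equation}\label{eq:ell}
 \int_0^{\ell(\eps)}\cosh u(t)\diff t\ =\ \frac\pi2\,.
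\end{equation}
Our main result, Theorem~\ref{thm:main} below, states that
\begin{equation}\label{eq:main}
 \frac{\ell(\eps)}{\sing(\calL^{(2)})}\ \le\ t_\rel(P,\eps)\ \le\ \frac{\pi/2+2\log(1/\eps)}{\sing(\calL^{(2)})}\,,
\end{equation}
and that \emph{both bounds are optimal for every $\eps$}, even among finite Markov chains.

For the upper bound we use Wei's theorem, as in \cite{EL}, but apply it to $P_t\otimes P_t$. A Cauchy--Schwarz inequality of Haagerup \cite{Haa} shows that on the imaginary axis, the resolvent of a tensor square is largest at the origin. No loss occurs in this step.

The lower bound needs more work. One has to maximise $\norm{\calL^{-1}}$ under two constraints, dissipativity of $\calL$ and $\norm{P_t}\le\eps$ at one given time. In the spirit of Agler's approach to interpolation on the bidisc \cite{AM}, we combine both constraints in one contractive holomorphic $2\times2$ matrix function. We construct this function from the classical Lax pair of \eqref{eq:ode}, see e.g.\ \cite{BI}. The same Lax pair yields an extremal semigroup, which is a compressed shift in the sense of Sarason \cite{Sar}.\medskip

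Section~\ref{sec:results} contains the general results, and Section~\ref{sec:examples} the examples that show their optimality. The corresponding proofs follow in Sections~\ref{sec:proofs1} and~\ref{sec:proofs2}.

\section{Optimal bounds in terms of singular value gaps}\label{sec:results}

By a \emph{semigroup} we mean a strongly continuous contraction semigroup $Q=(Q_t)_{t\ge0}$ on a non-trivial Hilbert space. The space is real unless stated otherwise. If $G$ is the generator, we set
\[
 \sing(Q)\ =\ \inf\{\norm{Gf}:f\in\operatorname{Dom}(G),\ \norm f=1\}\,,
\]
and we define $t_\rel(Q,\eps)$ as above. If $Q$ decays exponentially, then $1/\sing(Q)=\norm{\int_0^\infty Q_t\diff t}$. We write $Q\otimes Q'$ for $(Q_t\otimes Q_t')_{t\ge0}$ and use the convention $1/0=\infty$.

As noted in \cite{EL}, the semigroup of the two-point motion on $L^2_0(\mu\otimes\mu)$ is the orthogonal sum $P\oplus P\oplus(P\otimes P)$. Hence
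\begin{equation}\label{eq:split}
 \sing(\calL^{(2)})\ =\ \min\bigl(\sing(P),\,\sing(P\otimes P)\bigr)\,.
\end{equation}

\subsection{Tensor products and the upper bound}\label{ssec:upper}

\begin{lemma}\label{lem:tensor}
For any two semigroups $Q$ and $Q'$,
\begin{enumerate}[(i)]
\item $\sing(Q\otimes Q')^2\ \ge\ \sing(Q\otimes Q)\,\sing(Q'\otimes Q')$,
\item $\sing(Q\otimes Q\otimes Q')\ \ge\ \sing(Q\otimes Q)$.
\end{enumerate}
\end{lemma}

Part (i) is a form of Haagerup's inequality \cite{Haa}. Part (ii) will be combined with the following result \cite[Theorem 1.3]{Wei}.

\begin{theorem}[Wei]\label{thm:wei}
Let $Q$ be a semigroup on a complex Hilbert space with generator $G$. If $\norm{(G-i\omega)f}\ge\Psi\norm f$ for all $\omega\in\R$ and $f\in\operatorname{Dom}(G)$, then $\norm{Q_t}\le e^{\pi/2-t\Psi}$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Every semigroup $Q$ satisfies
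\[
 \norm{Q_t}\ \le\ \exp\Bigl(\frac\pi4-\frac t2\sing(Q\otimes Q)\Bigr)\qquad\text{for all }t\ge0\,.
\]
\end{theorem}

The singular value gap itself does not tensorise, since a rotation of the circle has $\sing(\calL)>0=\sing(\calL^{(2)})$. By Lemma~\ref{lem:tensor}, the gap of the two-point motion does.

\begin{corollary}\label{cor:tensor}
If $\calL$ generates the product of independent Markov processes with generators $\calL_1,\dots,\calL_n$, then $\sing(\calL^{(2)})=\min_i\sing(\calL_i^{(2)})$. Moreover, for any Markov process, the singular value gap of the $n$-point motion is the same for all $n\ge2$.
\end{corollary}

\subsection{The sinh-Gordon equation and the lower bound}\label{ssec:lower}

The following elementary facts are verified in Appendix~\ref{appendix}.

\begin{lemma}\label{lem:u}
Equation \eqref{eq:ode} has a unique solution on $[0,\infty)$. It satisfies $u>0$ and $u'<0$ on $(0,\ell(\eps)]$.
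\end{lemma}

\begin{theorem}\label{thm:lower}
If $Q$ is a semigroup with $\norm{Q_T}\le\eps$ for some $T>0$ and $\eps\in(0,1)$, then
\[
 \sing(Q)\ \ge\ \ell(\eps)/T\,.
\]
\end{theorem}

\begin{remark}[Size of $\ell$]
Since $1\le\cosh u\le\cosh u(0)=\frac{1+\eps}{1-\eps}$ on $[0,\ell(\eps)]$,
\[
 \frac\pi2\cdot\frac{1-\eps}{1+\eps}\ \le\ \ell(\eps)\ \le\ \frac\pi2\,.
\]
This already gives $\ell(1/e)>0.72>1-e^{-1}$. Numerical integration of \eqref{eq:ode} gives $\ell(1/e)\approx0.857$. The numerical value is not used in any proof.
\end{remark}

\subsection{The exact range}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item Every Markov process as above satisfies \eqref{eq:main}.
\item For every $r$ with $\ell(\eps)<r<\frac\pi2+2\log\frac1\eps$, there are an Ornstein--Uhlenbeck process on some $\R^n$ and an irreducible continuous-time Markov chain on a finite set, each of which satisfies
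\[
 \sing(\calL^{(2)})\cdot t_\rel(P,\eps)\ =\ r\,.
\]
\end{enumerate}
\end{theorem}

Part (i) follows from \eqref{eq:split}, from Theorem~\ref{thm:upper}, and from Theorem~\ref{thm:lower} applied to $P$ and $P\otimes P$. Part (ii) rests on the examples of the next section and is proved in Section~\ref{ssec:finalproof}.

\begin{remark}[The worst decay profile]
After rescaling time, Theorem~\ref{thm:main} shows that for all $\sigma,t>0$,
\[
 \sup\bigl\{\norm{P_t}:\ \sing(\calL^{(2)})=\sigma\bigr\}\ =\ \min\bigl(1,e^{\pi/4-\sigma t/2}\bigr)\,,
\]
where the supremum runs over all Markov processes. The bound in \cite{EL} is $e^{\pi/2-\sigma t/2}$.
\end{remark}

\section{Examples}\label{sec:examples}

For an exponentially decaying semigroup $Q$, let
\[
 R_\eps(Q)\ =\ \min\bigl(\sing(Q),\sing(Q\otimes Q)\bigr)\cdot t_\rel(Q,\eps)\,.
\]
By \eqref{eq:split}, $R_\eps(P)$ is the product considered in Theorem~\ref{thm:main}(ii).

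\subsection{Ornstein--Uhlenbeck processes}

We call $A\in\R^{n\times n}$ \emph{strictly dissipative} if $A+A^\top$ is negative definite, and write $Q^A=(e^{tA})_{t\ge0}$. If $(W_t)$ is a Brownian motion in $\R^n$, the diffusion
\begin{equation}\label{eq:OU}
 \diff X_t\ =\ A^\top X_t\diff t+(-A-A^\top)^{1/2}\diff W_t
\end{equation}
has the invariant measure $\mu=\mathcal N(0,I_n)$.

\begin{lemma}\label{lem:OU}
The transition semigroup of \eqref{eq:OU} satisfies $\norm{P_t}=\norm{e^{tA}}$ and $R_\eps(P)=R_\eps(Q^A)$. For $t>0$, the operator $P_t$ is compact.
\end{lemma}

\begin{example}[Rotating drift]
Let $A=-I+\omega J$, where $J$ is the rotation of $\R^2$ by a right angle. Then $\norm{e^{tA}}=e^{-t}$, $\sing(Q^A)=\sqrt{1+\omega^2}$ and $\sing(Q^A\otimes Q^A)=2$. As $\omega$ varies, $R_\eps(P)$ runs through the interval $[\log\frac1\eps,2\log\frac1\eps]$.
\end{example}

The endpoints in Theorem~\ref{thm:main} are approached by non-normal drifts in high dimension.

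\begin{theorem}\label{thm:matrices}
Let $\eps\in(0,1)$. As $A$ ranges over the strictly dissipative matrices of all sizes,
\[
 \sup_A R_\eps(Q^A)\ =\ \frac\pi2+2\log\frac1\eps\qquad\text{and}\qquad\inf_A R_\eps(Q^A)\ =\ \ell(\eps)\,.
\]
\end{theorem}

For the supremum we use a shift on an interval, as in \cite[Section 3]{HSV}. We damp it except within distance $\pi/4$ of the endpoints, which mirrors the cut-off function in Wei's proof, and we add a fast rotation. For the infimum we use the compressed shift mentioned in the introduction.

\subsection{Finite Markov chains}

\begin{lemma}\label{lem:finite}
For every strictly dissipative $A$, there are irreducible continuous-time Markov chains on finite sets whose semigroups $P^k$ satisfy $R_\eps(P^k)\to R_\eps(Q^A)$ as $k\to\infty$.
\end{lemma}

\section{Proofs for main results}\label{sec:proofs1}

\subsection{Proofs for Section \ref{ssec:upper}}

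\begin{proof}[Proof of Lemma~\ref{lem:tensor}]
Fix $\delta>0$. For a semigroup $Q$ with generator $G$, put
\[
 r(Q)\ =\ \Bigl\lVert\int_0^\infty e^{-\delta t}Q_t\diff t\Bigr\rVert\ =\ \norm{(\delta-G)^{-1}}\,.
\]
Then $r(Q)\le1/\delta$ and $|1/r(Q)-\sing(Q)|\le\delta$.

Consider two unit tensors of finite rank, with singular value decompositions $f=\sum_i x_i\,f_i\otimes f_i'$ and $g=\sum_j y_j\,g_j\otimes g_j'$, where $x_i,y_j\ge0$. Then
\[
 \int_0^\infty e^{-\delta t}\langle g,(Q_t\otimes Q_t')f\rangle\diff t\ =\ \int_0^\infty e^{-\delta t}\sum_{i,j}x_iy_j\langle g_j,Q_tf_i\rangle\langle g_j',Q_t'f_i'\rangle\diff t\,.
\]
The same formula for $Q\otimes Q$ and the unit tensors $\sum_ix_if_i\otimes f_i$ and $\sum_jy_jg_j\otimes g_j$ gives
\[
 \int_0^\infty e^{-\delta t}\sum_{i,j}x_iy_j\langle g_j,Q_tf_i\rangle^2\diff t\ \le\ r(Q\otimes Q)\,,
\]
and likewise for $Q'$. By the Cauchy--Schwarz inequality and density,
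\begin{equation}\label{eq:CS}
 r(Q\otimes Q')^2\ \le\ r(Q\otimes Q)\,r(Q'\otimes Q')\,.
\end{equation}
Next let $r_m=r(Q\otimes Q\otimes (Q')^{\otimes m})$ for $m\ge0$. Applying \eqref{eq:CS} to $Q$ and $Q\otimes (Q')^{\otimes m}$ yields $r_m^2\le r_0r_{2m}$. Since $\sup_mr_m$ is finite, it follows that $\sup_mr_m\le r_0$, and in particular $r_1\le r_0$. Both claims follow as $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be the generator of the complexification of $Q\otimes Q$. As a real operator, $G-i\omega$ generates $Q\otimes Q\otimes Q'$, where $Q_t'$ is multiplication by $e^{-i\omega t}$ on $\C\cong\R^2$. By Lemma~\ref{lem:tensor}(ii), the hypothesis of Theorem~\ref{thm:wei} holds with $\Psi=\sing(Q\otimes Q)$. Therefore,
\[
 \norm{Q_t}^2\ =\ \norm{Q_t\otimes Q_t}\ \le\ e^{\pi/2-t\sing(Q\otimes Q)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
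Let $P^i$ be the semigroup generated by $\calL_i$. On functions with mean zero, the two-point semigroup of the product is the orthogonal sum of the semigroups $\bigotimes_i(P^i)^{\otimes m_i}$ with $m\in\{0,1,2\}^n\setminus\{0\}$. Among the summands with only one non-zero $m_i$, the smallest gap is $\min_i\sing(\calL_i^{(2)})$. Every other summand has the form $P^i\otimes P^j\otimes Q'$, and the two parts of Lemma~\ref{lem:tensor} give
\[
 \sing(P^i\otimes P^j\otimes Q')^2\ \ge\ \sing(P^i\otimes P^i)\,\sing(P^j\otimes P^j)\,.
\]
This proves the first claim. Similarly, the gap of the $n$-point motion is $\min_{1\le m\le n}\sing(P^{\otimes m})$, and $\sing(P^{\otimes m})\ge\sing(P\otimes P)$ for $m\ge2$.
\end{proof}

\subsection{Proofs for Section \ref{ssec:lower}}\label{ssec:lowerproof}

Fix $\eps\in(0,1)$, and write
\[
 \ell=\ell(\eps)\,,\quad\rho=\sqrt\eps\,,\quad c=\sqrt{1-\eps^2}\,,\quad q(t)=\tanh\frac{u(t)}2\,,\quad\varphi(t)=\int_0^t\cosh u\,.
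\]
For $0<t\le\ell$, we have $0<q<\rho$ and $\int_0^t\sinh u<\varphi\le\pi/2$. Let $\C_+=\{z:\Re z>0\}$, and set $f^\#(z)=f(-z)$.

For $t\in[0,\ell]$ and $z\in\C$, define $b(t,z)$ and $d(t,z)$ by
\begin{equation}\label{eq:system}
\begin{aligned}
 2\,\partial_tb\ &=\ z\cosh u\cdot b+\sinh u\cdot d\,,& b(0,z)&=0\,,\\
 2\,\partial_td\ &=\ -(1+z^2)\sinh u\cdot b-z\cosh u\cdot d\,,\qquad& d(0,z)&=1\,,
\end{aligned}
\end{equation}
and put $a=d^\#$. These functions are entire in $z$ and real for real $z$. On the imaginary axis, $\#$ therefore acts on them as complex conjugation.

We parametrise $z=\frac12(\zeta-\zeta^{-1})$ and set $\lambda=\frac12(\zeta+\zeta^{-1})$, so that $\lambda^2=1+z^2$. Let
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad K_\pm=\sigma_3e^{\pm u\sigma_1},\quad M(t,\zeta)=\begin{pmatrix}a&\lambda b\\-\lambda b^\#&d\end{pmatrix}.
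\]
Then \eqref{eq:system} at $z$ and at $-z$ reads
\[
 \partial_tM=UM\,,\qquad M(0,\zeta)=I\,,\qquad U=\tfrac14\bigl(\zeta K_+-\zeta^{-1}K_-\bigr)\,.
\]
Since $U$ has trace zero,
\begin{equation}\label{eq:det}
 ad+\lambda^2bb^\#=1\,,\qquad\text{and thus}\qquad|a|^2+(1-\omega^2)|b|^2=1\quad\text{for }z=i\omega\in i\R\,.
\end{equation}
At $z=\pm i$, the second equation in \eqref{eq:system} decouples, and we find
\begin{equation}\label{eq:ati}
 a(t,\pm i)\ =\ 1/d(t,\pm i)\ =\ e^{\pm i\varphi(t)/2}\,.
\end{equation}
We will use the three entire functions
\[
 E=a^2-\eps\lambda^2b^2\,,\qquad F=\eps a^2-\lambda^2b^2\,,\qquad\kappa=bd+\eps ab^\#\,.
\]
By their definitions and \eqref{eq:det},
\begin{equation}\label{eq:ids}
 F+c^2\lambda^2b^2=\eps E\,,\qquad\kappa-\eps\kappa^\#=c^2bd\,,\qquad\lambda^2b\,\kappa^\#=a-dE\,.
\end{equation}

For an arbitrary coefficient $u$ in \eqref{eq:system}, one expects $F$ and $\kappa$ to grow exponentially in $\C_+$. The next lemma shows that \eqref{eq:ode} makes this growth cancel.

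\begin{lemma}\label{lem:asym}
Choose $\zeta$ with $|\zeta|\ge1$. Let $x=e^{-tz}$ and $C=\cosh\frac{u(t)}2\cosh\frac{u(0)}2$. As $|z|\to\infty$ in $\overline{\C_+}$, uniformly in $t\in[0,\ell]$,
\begin{equation}\label{eq:asym}
 e^{-tz/2}M\ =\ C\begin{pmatrix}1-q\rho x&\rho-qx\\ \rho x-q&x-q\rho\end{pmatrix}+O(1/|z|)\,.
\end{equation}
Moreover, $F=O(1)$, $\lambda\kappa=O(1)$, and $|e^{-tz}E|\ge(1-\eps)^2-O(1/|z|)$.
\end{lemma}

\begin{proof}
Let $N=\frac t4(\zeta K_++\zeta^{-1}K_-)+\frac{tu'}2\sigma_1$. The matrices $K_\pm$ anticommute with $\sigma_1$, and they satisfy $\partial_tK_\pm=\pm u'K_\pm\sigma_1$ and $[K_+,K_-]=-2\sinh(2u)\sigma_1$. Hence
\[
 \partial_tN-\zeta\partial_\zeta U=tu'\,U\sigma_1+\tfrac12(tu')'\sigma_1\,,\qquad[U,N]=tu'\,U\sigma_1-\tfrac t4\sinh(2u)\sigma_1\,.
\]
The two expressions agree by \eqref{eq:ode}. It follows that $\Xi=\zeta\partial_\zeta M-NM$ solves $\partial_t\Xi=U\Xi$. Since $\Xi$ vanishes at $t=0$, we obtain $\zeta\partial_\zeta M=NM$.

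Now fix $t>0$ and $\zeta$, let $\eta=t\zeta$, and put $\widetilde M(\tau)=e^{u(\tau)\sigma_1/2}M(\tau,\eta/\tau)$ for $0<\tau\le t$. At the point $(\tau,\eta/\tau)$ we have $U-N/\tau=-\frac\tau{2\eta}K_--\frac{u'}2\sigma_1$, and therefore
\[
 \widetilde M'(\tau)\ =\ -\frac\tau{2\eta}\,\sigma_3e^{-2u(\tau)\sigma_1}\,\widetilde M(\tau)\,.
\]
The coefficient in this equation has norm at most $e^{2u(0)}/(2|\zeta|)$. To find the initial value, note that $\theta\mapsto M(\theta\tau,\eta/\tau)$ solves a linear equation on $[0,1]$ whose coefficient converges uniformly to $\frac\eta4K_+(0)$ as $\tau\downarrow0$. Since $K_+=e^{-u\sigma_1/2}\sigma_3e^{u\sigma_1/2}$, this gives $\widetilde M(0+)=e^{\eta\sigma_3/4}e^{u(0)\sigma_1/2}$. Using $\eta/4=tz/2+t/(4\zeta)$ and $|\zeta|\ge|z|$, we conclude that
\begin{equation}\label{eq:factor}
 M\ =\ C\begin{pmatrix}1&-q\\-q&1\end{pmatrix}\bigl(I+O(1/|z|)\bigr)\begin{pmatrix}e^{tz/2}&0\\0&e^{-tz/2}\end{pmatrix}\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.
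\end{equation}
This also holds for $t=0$, and it implies \eqref{eq:asym} because $|x|\le1$.

All entries of $M$ are thus $O(|e^{tz/2}|)$. Applying \eqref{eq:factor} to the vector $(-\rho,1)^\top$ shows that $\lambda b-\rho a$ and $d+\rho\lambda b^\#$ are $O(|e^{-tz/2}|)$. Hence
\[
 F=(\rho a-\lambda b)(\rho a+\lambda b)\qquad\text{and}\qquad\lambda\kappa=(\lambda b-\rho a)d+\rho a(d+\rho\lambda b^\#)
\]
are $O(1)$. Finally, \eqref{eq:asym} gives $e^{-tz}E=C^2(1-\eps)(1+\eps-2q\rho x)+O(1/|z|)$, where $C\ge1$ and $|q\rho x|\le\eps$.
\end{proof}

\begin{lemma}\label{lem:zeros}
\begin{enumerate}[(i)]
\item For $0<t\le\ell$, the function $b$ has no zeros in $\overline{\C_+}$.
\item For $0\le t<\ell$, the function $1+zE$ has no zeros in $\overline{\C_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\beta=\sinh u$ and $y=-u'/\beta$. Both are positive on $(0,\ell]$. Eliminating $d$ from \eqref{eq:system} gives
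\[
 4\,\partial_t\bigl(\beta^{-1}\partial_tb\bigr)\ =\ \beta^{-1}(z^2+2yz)\,b-\beta b\,.
\]
Suppose that $b(t,z)=0$. We multiply by $\bar b$ and integrate over $[0,t]$ to obtain
\[
 z^2\int_0^t\frac{|b|^2}\beta+2z\int_0^t\frac{y|b|^2}\beta+\int_0^t\Bigl(\frac{4|\partial_tb|^2}\beta-\beta|b|^2\Bigr)\ =\ 0\,.
\]
The first two integrals are positive, since $\partial_tb(0,z)\ne0$. So is the third, because $b(0,z)=0$ and the Cauchy--Schwarz inequality give
\[
 \int_0^t\beta|b|^2\ \le\ \Bigl(\int_0^t\beta\Bigr)^2\int_0^t\frac{|\partial_tb|^2}\beta\ \le\ \frac{\pi^2}4\int_0^t\frac{|\partial_tb|^2}\beta\,.
\]
Thus $z$ is a root of a quadratic polynomial with positive coefficients, and $\Re z<0$.

(ii) We first consider $z=i\omega$ and use \eqref{eq:det}. If $|\omega|<1$, then $|E|\le|a|^2+\eps(1-\omega^2)|b|^2\le1$, so $|zE|<1$. If $|\omega|>1$, then $|E|\ge|a|^2-\eps(\omega^2-1)|b|^2\ge1$, so $|zE|>1$. At $z=\pm i$, \eqref{eq:ati} gives $1+zE=1+e^{\pm i(\varphi(t)+\pi/2)}$, which is non-zero since $0\le\varphi(t)<\pi/2$. So there are no zeros on the imaginary axis.

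By Lemma~\ref{lem:asym}, there are no zeros in $\overline{\C_+}$ outside a disc that does not depend on $t$. By the argument principle, the number of zeros in $\C_+$ is therefore constant for $t\in[0,\ell)$. At $t=0$ the function is $1+z$, so this number is zero.
\end{proof}

We can now construct the matrix function that combines the two constraints.

\begin{lemma}\label{lem:schur}
Let $0<t<\ell$ and $p=e^{tz/2}$. The function
\[
 \Sigma(z)\ =\ \frac1{1+zE}\begin{pmatrix}E-z&c\,p\,\lambda^2b\\ c\,p\,\lambda^2b&p^2(\eps+zF)\end{pmatrix}
\]
is holomorphic in $\C_+$, has operator norm at most $1$ there, and satisfies
\begin{equation}\label{eq:intertwine}
 \Sigma\begin{pmatrix}c\,zb\\p^{-1}\end{pmatrix}\ =\ \begin{pmatrix}c\,b\\ \eps p\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zeros}(ii), $\Sigma$ is holomorphic near $\overline{\C_+}$. It is bounded there by Lemma~\ref{lem:asym}: for large $|z|$, all four numerators are $O(|zp^2|)$, and $|1+zE|$ is at least a constant times $|zp^2|$. By the maximum principle for bounded functions on a half-plane, it suffices to prove the norm bound on the imaginary axis. Let
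\[
 X=\begin{pmatrix}c\,zb&c\,(d+za)\\p^{-1}&p^{-1}\lambda^2\kappa^\#\end{pmatrix},\qquad
 Y=\begin{pmatrix}c\,b&c\,(a-zd)\\ \eps p&p\,\lambda^2\kappa\end{pmatrix}.
\]
We have $\Sigma X=Y$, which includes \eqref{eq:intertwine}. Indeed, after removing common factors, the four entries of this identity are
\begin{align*}
 z(E-z)+\lambda^2&=1+zE\,,&(E-z)(d+za)+\lambda^4b\kappa^\#&=(a-zd)(1+zE)\,,\\
 c^2z\lambda^2b^2+\eps+zF&=\eps(1+zE)\,,&c^2b(d+za)+(\eps+zF)\kappa^\#&=\kappa(1+zE)\,.
\end{align*}
They follow from $\lambda^2=1+z^2$ and \eqref{eq:ids}. For the last one, note that
\[
 c^2ab+F\kappa^\#\ =\ c^2ab+\eps E\kappa^\#-c^2b(a-dE)\ =\ E\kappa\,.
\]

Now let $z\in i\R$, and consider the Hermitian matrix $D=X^*X-Y^*Y$. Since $|p|=1$, $\kappa^\#=\bar\kappa$ and $a-zd=\overline{d+za}$, we have $D_{22}=0$. By \eqref{eq:det} and \eqref{eq:ids},
\[
 D_{11}=c^2(1-\lambda^2bb^\#)=c^2|d|^2\,,\qquad D_{12}=-c^2\lambda^2ab^\#+\lambda^2(\kappa^\#-\eps\kappa)=0\,.
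\]
So $D$ is positive semi-definite, and $\norm\Sigma\le1$ wherever $X$ is invertible. By \eqref{eq:ids}, $\det X=-c\,p^{-1}d\,(1+zE)$. This function has only isolated zeros, so the bound extends to the whole axis by continuity.
\end{proof}

We use the matrix-valued von Neumann inequality in the following form. Let $Z$ be a bounded operator on a complex Hilbert space $H$, with spectrum in $\C_+$ and $\Re\langle Zf,f\rangle\ge0$ for all $f$. If $\Sigma$ is a holomorphic $2\times2$ matrix function on $\C_+$ of norm at most $1$, then $\Sigma(Z)$ is a contraction on $H\oplus H$. This follows from Sz.-Nagy's dilation theorem applied to the Cayley transform of $Z$, see \cite{Pau}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We complexify and denote the generator by $-Z$. By rescaling time, it suffices to show that $\norm{Q_T}\le\eps$ for some $T<\ell$ implies $\norm{Zf}\ge\norm f$ for all $f\in\operatorname{Dom}(Z)$.

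Suppose first that $Z$ is bounded, and take $t=T$ above. The spectrum of $Z$ lies in $\C_+$, because $\norm{e^{-TZ}}<1$. By Lemma~\ref{lem:zeros}(i), $b(Z)$ is invertible. Given $f$, let $h=c^{-1}e^{TZ/2}b(Z)^{-1}f$. Then \eqref{eq:intertwine} gives
\[
 \Sigma(Z)\begin{pmatrix}Zf\\Q_Th\end{pmatrix}\ =\ \begin{pmatrix}f\\ \eps h\end{pmatrix}.
\]
Since $\Sigma(Z)$ is a contraction,
\[
 \norm f^2+\eps^2\norm h^2\ \le\ \norm{Zf}^2+\norm{Q_Th}^2\ \le\ \norm{Zf}^2+\eps^2\norm h^2\,,
\]
which proves the claim in this case.

In general, let $Z_n=nZ(n+Z)^{-1}$ be the Yosida approximations, and fix $T'\in(T,\ell)$ and $\delta>0$. We have $e^{-T'Z_n}=\mathbb E[Q_{\tau_n}]$, where $\tau_n$ is the sum of a Poisson($nT'$) number of independent exponential variables with mean $1/n$. Since $\tau_n\to T'$ in probability, $\limsup_n\norm{e^{-T'Z_n}}\le\eps$. For large $n$, the bounded case therefore applies to $Z_n+\delta$ at time $T'$, and gives $\norm{(Z_n+\delta)f}\ge\norm f$. It remains to let $n\to\infty$ and then $\delta\downarrow0$.
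\end{proof}

\section{Proofs for examples}\label{sec:proofs2}

\subsection{Ornstein--Uhlenbeck processes}

\begin{proof}[Proof of Lemma~\ref{lem:OU}]
The functions $\mathcal E_v(x)=\exp(v\cdot x-|v|^2/2)$ satisfy $P_t\mathcal E_v=\mathcal E_{e^{tA}v}$. Expanding in $v$ gives the well-known fact that $P_t$ acts on the $m$-th Wiener chaos as $(e^{tA})^{\otimes m}$ acts on symmetric tensors, see \cite{CMG}. Since $\norm{e^{tA}}<1$ for $t>0$, this proves $\norm{P_t}=\norm{e^{tA}}$ and compactness.

The two-point semigroup is accordingly an orthogonal sum over pairs $(j,k)\ne(0,0)$, and the summand $(j,k)$ is the restriction of $(Q^A)^{\otimes(j+k)}$ to an invariant subspace. The summands $(1,0)$ and $(0,1)$ are $Q^A$, and the summand $(1,1)$ is $Q^A\otimes Q^A$. By Lemma~\ref{lem:tensor}(ii), every summand with $j+k\ge2$ has gap at least $\sing(Q^A\otimes Q^A)$. Hence $\sing(\calL^{(2)})=\min(\sing(Q^A),\sing(Q^A\otimes Q^A))$.
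\end{proof}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, $R_\eps(Q^A)$ always lies between the two values in Theorem~\ref{thm:matrices}. We now show that both are approached.

\subsection{Optimality of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}, supremum]
Fix $\eps'\in(\eps,1)$ and $T=\frac\pi2+2\log\frac1{\eps'}$. On $[0,T]$, define
\[
 k=1_{[\pi/4,\,T-\pi/4]}\,,\qquad w(x)=\exp\Bigl(-\frac12\int_0^xk\Bigr)\,,\qquad\theta(x)=\int_0^x(1-k)\,.
\]
Then $w$ decreases from $1$ to $\eps'$, $\theta$ increases from $0$ to $\pi/2$, and $\theta=\pi/4$ wherever $k=1$. Let $V$ be the integral operator on $L^2(0,T)$ with kernel $1_{y\le x}\,w(x)^2/w(y)^2$. The identities
\[
 (\sin\theta)'+k\sin\theta=\cos\theta\,,\qquad-(\cos\theta)'+k\cos\theta=\sin\theta\,,
\]
together with $\sin\theta(0)=\cos\theta(T)=0$, say that $V\cos\theta=\sin\theta$ and $V^*\sin\theta=\cos\theta$. By the Schur test, $\norm V\le1$.

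Let $h=T/n$, and let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. For $m\in\{0,1,2\}$, define
\[
 S_me_j=\Bigl(\frac{w((j+1)h)}{w(jh)}\Bigr)^me_{j+1}\quad(j<n)\,,\qquad S_me_n=0\,,\qquad A_m=\frac{S_m-I}h\,.
\]
Since $S_m$ is a nilpotent contraction, $A_m$ is strictly dissipative. If $\xi$ is a Poisson variable with mean $t/h$, then
\begin{equation}\label{eq:entries}
 (e^{tA_m})_{ij}\ =\ \Bigl(\frac{w(ih)}{w(jh)}\Bigr)^m\,\mathbb P[\xi=i-j]\,.
\end{equation}
We study $Q=Q^{A_1}$ as $n\to\infty$.

\emph{Relaxation time.} Let $t<T$, and let $f$ and $g$ be the indicator vectors of $\{j:jh\le T-t\}$ and $\{i:ih\ge t\}$. Since $h\xi\to t$ in probability, $h\langle g,e^{tA_0}f\rangle\to T-t$. Also $h\norm f^2$ and $h\norm g^2$ tend to $T-t$, so $\norm{e^{tA_0}}\to1$. By \eqref{eq:entries}, $e^{tA_1}\ge\eps'e^{tA_0}\ge0$ entrywise, and thus $\norm{Q_t}>\eps$ for large $n$. Hence $\liminf_nt_\rel(Q,\eps)\ge T$.

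\emph{Gap of the tensor square.} By \eqref{eq:entries} and the inequality $2xy\le x^2+y^2$, we have entrywise
\[
 0\ \le\ e^{tA_1}\otimes e^{tA_1}\ \le\ \tfrac12\bigl(e^{tA_2}\otimes e^{tA_0}+e^{tA_0}\otimes e^{tA_2}\bigr)\,.
\]
Since $e^{tA_0}$ is a contraction, the $(i,j)$ block of $\int_0^\infty e^{tA_2}\otimes e^{tA_0}\diff t$ has norm at most
\[
 \int_0^\infty(e^{tA_2})_{ij}\diff t\ =\ (-A_2^{-1})_{ij}\ =\ h\,1_{j\le i}\,w(ih)^2/w(jh)^2\,.
\]
Therefore $1/\sing(Q\otimes Q)\le\norm{A_2^{-1}}$. The step kernels associated with $-A_2^{-1}$ converge in $L^2$ to the kernel of $V$, so $\norm{A_2^{-1}}\to\norm V$. Hence $\liminf_n\sing(Q\otimes Q)\ge1$.

\emph{Adding a rotation.} The matrix $A=A_1\otimes I+\omega\,I\otimes J$ is strictly dissipative, and $e^{tA}=Q_t\otimes e^{t\omega J}$. So $Q^A$ has the same relaxation time as $Q$, and $\sing(Q^A\otimes Q^A)\ge\sing(Q\otimes Q)$ by Lemma~\ref{lem:tensor}(ii). For $\omega=1+\norm{A_1}$, we also have $\sing(Q^A)\ge1$. Thus $\liminf_nR_\eps(Q^A)\ge T$, and the claim follows as $\eps'\downarrow\eps$.
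\end{proof}

\subsection{Optimality of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}, infimum]
We use the functions of Section~\ref{ssec:lowerproof} at the critical time $t=\ell$. The Hardy spaces $H^2$ and $H^\infty$ refer to $\C_+$.

\emph{Two inner functions.} We first show that $|a|=|d|$ is bounded away from zero for $z=i\omega$. If $|\omega|\ge1$, then $|a|\ge1$ by \eqref{eq:det}. If $|\omega|\le1$, then $|d|\le1$ at all times, so variation of constants in the first equation of \eqref{eq:system} gives $|b|\le\frac12\int_0^\ell\sinh u\le\pi/4$. Hence $|a|^2\ge1-\pi^2/16$ on the whole axis.

Let $\Phi=\kappa a/b=(\lambda\kappa)\,a/(\lambda b)$. By Lemma~\ref{lem:zeros}(i), $\Phi$ is holomorphic near $\overline{\C_+}$. It is bounded there by Lemma~\ref{lem:asym}, since $|\rho-qx|\ge\rho-q>0$. On the imaginary axis,
\[
 \Re\Phi\ =\ |a|^2+\eps\Re\bigl(a^2\,\bar b/b\bigr)\ \ge\ (1-\eps)(1-\pi^2/16)\,.
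\]
By the minimum principle, the same bound holds in $\C_+$. In particular, $a$ and $\kappa$ have no zeros in $\overline{\C_+}$, and $1/\Phi\in H^\infty$. Define
\[
 B=d/a\qquad\text{and}\qquad\Theta=e^{-\ell z}\kappa^\#/\kappa\,.
\]
Both functions have modulus one on the imaginary axis. By \eqref{eq:asym}, $B$ is bounded in $\C_+$ and hence inner. It is holomorphic across the axis, and $B(z)\to-q\rho\ne0$ as $z\to+\infty$ along the real line. So $B$ has no singular factor and is a Blaschke product. By \eqref{eq:ids} and \eqref{eq:asym},
\begin{equation}\label{eq:modB}
 e^{-\ell z}-\eps\Theta\ =\ c^2e^{-\ell z}\,\frac{bd}\kappa\ =\ B\cdot\frac{c^2e^{-\ell z}a^2}\Phi\ \in\ BH^\infty\,.
\end{equation}
Thus $\Theta$ is bounded, and therefore inner as well.

\emph{The extremal semigroup.} Let $Q_\tau$ be the compression of multiplication by $e^{-\tau z}$ to $\calK=H^2\ominus BH^2$. Since $BH^2$ is invariant under these multiplications, $Q$ is a semigroup on the complex Hilbert space $\calK$. By \eqref{eq:modB}, $Q_\ell$ is the compression of multiplication by $\eps\Theta$, so $\norm{Q_\ell}\le\eps$.

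Since $\varphi(\ell)=\pi/2$, \eqref{eq:ati} gives $B(\pm i)=\mp i$. Therefore the functions
\[
 f=\frac{1-zB}{1+z^2}\qquad\text{and}\qquad g=\frac{B+z}{1+z^2}
\]
have removable singularities at $\pm i$ and are non-zero elements of $H^2$. On the imaginary axis, $g=B\bar f$ and $f=B\bar g$. Hence $f,g\in\calK$ and $\norm f=\norm g$. Since $g=zf+B$, we have for $T>0$
\[
 \int_0^Te^{-\tau z}g\diff\tau\ =\ (1-e^{-Tz})f+B\,\frac{1-e^{-Tz}}z\,.
\]
The last term lies in $BH^2$. Projecting onto $\calK$ and letting $T\to\infty$ yields $\int_0^\infty Q_\tau g\diff\tau=f$. Thus $\norm{\int_0^\infty Q_\tau\diff\tau}\ge1$.

\emph{Reduction to matrices.} Let $B_n$ be the partial products of $B$. The spaces $\calK_n=H^2\ominus B_nH^2$ are finite-dimensional and invariant under $Q_\tau^*$, and they increase to a dense subspace of $\calK$. Write $Q_\tau^*|_{\calK_n}=e^{\tau G_n}$. Then $G_n$ is dissipative, $\norm{e^{\ell G_n}}\le\eps$, and $\lim_n\norm{G_n^{-1}}=\norm{\int_0^\infty Q_\tau^*\diff\tau}\ge1$.

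Regard $\calK_n$ as a real Euclidean space, and put $A=G_n-\frac1nI$. This matrix is strictly dissipative, $t_\rel(Q^A,\eps)\le\ell$, and $\limsup_n\sing(Q^A)\le1$. Hence $\limsup_nR_\eps(Q^A)\le\ell$.
\end{proof}

\subsection{Finite chains and intermediate values}\label{ssec:finalproof}

We need a continuity property. Let $Q^k$ and $Q$ be semigroups on the same space. Suppose that $\norm{Q^k_t}\le e^{-\delta t}$ for some fixed $\delta>0$, and that $\norm{Q^k_t-Q_t}\to0$ for every $t>0$. Then
\begin{equation}\label{eq:cont}
 \sing(Q^k)\to\sing(Q)\,,\quad\sing(Q^k\otimes Q^k)\to\sing(Q\otimes Q)\,,\quad t_\rel(Q^k,\eps)\to t_\rel(Q,\eps)\,.
\end{equation}
The first two limits follow by dominated convergence from $1/\sing(Q)=\norm{\int_0^\infty Q_t\diff t}$. The third holds because $t\mapsto\norm{Q_t}$ is strictly decreasing as long as it is positive.

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
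Let $P$ be the semigroup of \eqref{eq:OU}. By Lemma~\ref{lem:OU}, $\norm{P_t}\le e^{-2\delta t}$ for some $\delta>0$. The semigroup is compact, and hence norm continuous on $(0,\infty)$.

Let $\calL_h=(P_h-I)/h$. Then $e^{t\calL_h}=\mathbb E[P_{h\xi}]$, where $\xi$ is Poisson with mean $t/h$. This converges to $P_t$ in norm as $h\downarrow0$. Next, let $\Pi_n$ be the conditional expectations given a refining sequence of finite partitions that generates the Borel $\sigma$-algebra. Since $P_h$ is compact,
\[
 \calL_{h,n}\ =\ (\Pi_nP_h\Pi_n-I)/h
\]
converges to $\calL_h$ in norm as $n\to\infty$. For small $h$, all these operators generate semigroups on $L^2_0(\mu)$ with norm at most $e^{-\delta t}$. So the three quantities in \eqref{eq:cont} for $\calL_{h,n}$ converge to those of $P$, if first $n\to\infty$ and then $h\downarrow0$.

On the range of $\Pi_n$, the operator $\calL_{h,n}$ generates an irreducible Markov chain on the cells of positive measure. On the orthogonal complement it equals $-I/h$. This second summand has relaxation time $h\log\frac1\eps$, and every tensor product containing it has gap at least $1/h$. For small $h$ and large $n$, removing it therefore changes none of the three quantities. The claim now follows from $R_\eps(P)=R_\eps(Q^A)$.
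\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The segment from a strictly dissipative matrix to $-I$ consists of strictly dissipative matrices. Likewise, consider the segment from the generator of an irreducible finite chain with invariant measure $\mu$ to the generator $f\mapsto\int f\diff\mu-f$. It consists of irreducible generators with invariant measure $\mu$, and these are strictly dissipative on $L^2_0(\mu)$.

Along each segment, $R_\eps$ is continuous by \eqref{eq:cont}, and its final value is $\log\frac1\eps$. For each of the two classes of processes, the values of $R_\eps(P)$ thus form an interval. By part (i), Theorem~\ref{thm:matrices} and Lemmas~\ref{lem:OU} and~\ref{lem:finite}, its endpoints are $\ell(\eps)$ and $\frac\pi2+2\log\frac1\eps$.
\end{proof}

\appendix
\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
The initial value problem \eqref{eq:ode} is equivalent to
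\[
 u(t)\ =\ u(0)-\int_0^t\tau\log(t/\tau)\,\sinh u(\tau)\cosh u(\tau)\diff\tau\,,
\]
which has a unique local solution by the contraction principle. The energy $u'^2+\sinh^2u$ has derivative $-2u'^2/t\le0$, so the solution is global.

Let $t_0\in(0,\infty]$ be the first zero of $u$. On $(0,t_0)$, the function $tu'$ is strictly decreasing, and hence $u'<0$. It remains to show $t_0>\ell(\eps)$, and we may assume $t_0<\infty$. The function $y=-u'/\sinh u$ vanishes at $0$, is positive on $(0,t_0)$, and tends to $\infty$ at $t_0$. By \eqref{eq:ode}, $y'=(1+y^2)\cosh u-y/t$. Therefore,
\[
 \frac\pi2\ =\ \int_0^{t_0}\frac{y'}{1+y^2}\diff t\ <\ \int_0^{t_0}\cosh u\diff t\,,
\]
and $t_0>\ell(\eps)$ by \eqref{eq:ell}.
\end{proof}

\end{document}
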